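\documentclass[10pt]{article}

\usepackage[left=2.2cm,right=2.2cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ig}{\int_{\Gamma}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}
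\title{\textbf{A Short Proof of the Anisotropic Energy Estimate for\\
Free-Boundary Compressible Ideal Magnetohydrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

\begin{abstract}
Lindblad and Zhang proved that the free-boundary problem for 3D compressible ideal MHD, with the Rayleigh-Taylor sign condition, obeys an a priori estimate in the anisotropic Sobolev space $H_*^m$, $m\geq 8$, with no loss of derivatives. We give a short, self-contained proof of this estimate that works for every $m\geq 6$, even or odd. The system is written so that the normal derivative occurs in only two scalar identities, both polynomial in the flow map. One energy identity, with two choices of multipliers, then controls all derivatives of top order.
\end{abstract}

\tableofcontents

\section{Introduction}

An inviscid, perfectly conducting, compressible fluid that fills a moving three-dimensional region $\DD_t$ is governed by the ideal magnetohydrodynamics (MHD) equations
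\begin{equation}\label{MHD}
\begin{cases}
\rho D_tu=B\cdot\nabla B-\nabla P,\qquad P:=p+\frac12|B|^2,\\
D_t\rho+\rho\,\nabla\cdot u=0,\\
D_tB=B\cdot\nabla u-B\,\nabla\cdot u,\qquad \nabla\cdot B=0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $B$, the density $\rho$, the pressure $p$ and the region itself, and $D_t=\p_t+u\cdot\nabla$. Our purpose is to give a simple proof of the a priori estimate of Lindblad-Zhang \cite{LZ} for this problem.

\subsection{Boundary conditions and standing hypotheses}

The surface $\p\DD_t$, with outer unit normal $\nu$, is carried by the flow, and $P=0$ and $B\cdot\nu=0$ on it. The Rayleigh-Taylor sign condition $-\nabla_\nu P\geq c_0>0$ is imposed on $\p\DD_0$. As in \cite{LZ}, the fluid is an isentropic liquid: $\rho=R(p)$ for a smooth function $R$, and throughout the fluid
\begin{equation}\label{eos}
0<\rho_1\leq R\leq\rho_2,\qquad R'\geq A_0^{-1},\qquad |R^{(j)}|\leq A_0\quad(j\geq1).
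\end{equation}

\subsection{History and background}

\paragraph*{Euler equations and incompressible MHD.}
Christodoulou-Lindblad \cite{CL} obtained a priori estimates for the incompressible Euler equations with vorticity, using the sign condition to build a boundary energy. For compressible liquids see Lindblad \cite{L2} and the recent work of Luo-Zhang \cite{LuoZhang}. For incompressible MHD, Hao-Luo \cite{HL} proved a priori estimates, Gu-Wang \cite{GW} constructed solutions, and Ifrim-Pineau-Tataru-Taylor \cite{IPTT} obtained well-posedness at sharp regularity.

\paragraph*{Compressible MHD.}
Here normal derivatives can be lost even at a fixed wall, as Ohno-Shirota \cite{OS} showed for the linearized problem. One therefore works in the spaces $H_*^m$ of Chen \cite{Chen}, where a normal derivative counts twice. The fixed-boundary theory is due to Yanagisawa-Matsumura \cite{YM} and Secchi \cite{Secchi}. Trakhinin-Wang \cite{TW} solved the present free-boundary problem by Nash-Moser iteration, with a loss of regularity. Lindblad-Zhang \cite{LZ} proved the estimate without loss, by modifying the good unknowns of Alinhac \cite{Alinhac}. Good unknowns also underlie the later estimates of Zhang \cite{Zhang} for current-vortex sheets and of Hao \cite{Hao} for a plasma with a physical vacuum boundary. The work closest to ours is \cite{LZ}, and Section \ref{strategy} compares the two arguments.

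\subsection{Lagrangian formulation and main result}

Let $\DD_0=\Omega:=\T^2\times(-1,1)$, with boundary $\Gamma$ and outer normal $N=(0,0,N_3)$, $N_3=\pm1$. Let $\eta$ be the flow map of $u$, and let $v,b,q,Q$ be the compositions of $u,B,p,P$ with $\eta$. Put
\[
A:=[\p\eta]^{-1},\qquad J:=\det[\p\eta],\qquad \nabla_A^i:=A^{li}\p_l,\qquad \rho_0:=R(q_0),\qquad \BB:=b_0^l\p_l .
\]
Since $\p_tJ=J\,\nabla_A\cdot v$, the product $JR(q)$ is constant in time. Also $Jb$ and $\BB\eta$ both solve $\p_tw=w\cdot\nabla_Av$ with $w(0)=b_0$. So \eqref{MHD} becomes
\begin{equation}\label{MHDL}
\begin{cases}
\p_t\eta=v,\qquad \rho_0\p_tv-\BB b=-J\nabla_AQ&\text{in }\Omega,\\
Jb=\BB\eta,\qquad JR(q)=\rho_0,\qquad Q=q+\frac12|b|^2&\text{in }\Omega,\\
Q=0&\text{on }\Gamma,\\
(\eta,v,b,Q)=(\mathrm{Id},v_0,b_0,Q_0)&\text{at }t=0,
\end{cases}
\end{equation}
and the data are subject to
\begin{equation}\label{constraints}
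\dive b_0=0\ \text{ in }\Omega,\qquad b_0^3=0\ \text{ and }\ -\p_NQ_0\geq c_0>0\ \text{ on }\Gamma.
\end{equation}

Let $\sigma:=1-y_3^2$. For $I=(i_0,\dots,i_4)$ we define a derivative, its \emph{weight}, and the anisotropic norm at a fixed time by
\[
\p_*^I:=\p_t^{i_0}(\sigma\p_3)^{i_4}\p_1^{i_1}\p_2^{i_2}\p_3^{i_3},\qquad
\wt I:=i_0+i_1+i_2+2i_3+i_4,\qquad
\|f\|_{r,*}^2:=\sum_{\wt I\leq r}\|\p_*^If\|_{L^2(\Omega)}^2 .
\]
The energy of \cite{LZ} is
\begin{equation}\label{energy}
\EE_m(t):=\|\eta\|_{m,*}^2+\|v\|_{m,*}^2+\|b\|_{m,*}^2+\|q\|_{m,*}^2+\sum_{\wt I=m}\big\|A^{3i}\p_*^I\eta_i\big\|_{L^2(\Gamma)}^2 .
\end{equation}
The estimate is an a priori one, in the same sense as in \cite{LZ}: the solution is taken regular enough for the equations to be differentiated $m$ times. It suffices that $(\eta,v,b,q)\in C^{m+1}([0,T]\times\bar\Omega)$, and no bound depends on this extra regularity.

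\begin{thm}[A priori estimates]\label{main}
Let $m\geq6$ be an integer, and let $(\eta,v,b,q)$ solve \eqref{MHDL} on $[0,T]$ under \eqref{eos} and \eqref{constraints}. Then
\[
\EE_m(t)\leq\PP(\EE_m(0))\qquad\text{and}\qquad -\p_NQ(t)|_\Gamma\geq\tfrac34c_0
\qquad\text{for }0\leq t\leq\min\{T,T_1\}.
\]
The polynomial $\PP$ depends only on $m,c_0,A_0,\rho_1,\rho_2$. The time $T_1>0$ depends only on these constants and on $\|(v_0,b_0,Q_0)\|_{H^m(\Omega)}$. For even $m$, this last norm can be replaced by $\EE_m(0)$.
\end{thm}

\begin{rmk}
For $m\geq 8$ this is \cite[Theorem 1.3]{LZ}, whose proof is written out there for $m=8$. The a priori assumption $\|J-1\|_{m-1,*}\leq\frac14$ of that theorem is not needed, and the compatibility conditions follow from $Q|_\Gamma=0$. The existence, stability and continuation theorems of \cite{LZ} are separate statements, which we neither use nor reprove.
\end{rmk}

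\paragraph*{Organization of the paper.}
Section \ref{strategy} rewrites the system and explains the method. Section \ref{prelim} contains the calculus and the energy identity. Sections \ref{normal} and \ref{tangential} apply the identity to normal and tangential derivatives, and Section \ref{apriori} completes the proof.

\medskip
\noindent\textbf{List of Notations:}
\begin{itemize}\setlength{\itemsep}{0pt}
\item $\|\cdot\|_s$ and $|\cdot|_s$ are the norms of $H^s(\Omega)$ and $H^s(\Gamma)$. The map $\eta-\mathrm{Id}$ is periodic, $\|\eta\|_0$ is taken over one period cell, and only derivatives of $\eta$ will occur in products.
\item The index $l$ ranges over $1,2,3$ and $L$ over $1,2$. Repeated indices are summed, and $[D,f]g:=D(fg)-fDg$.
\item $Z$ is any of the commuting fields $\p_t$, $\p_1$, $\p_2$, $Z_3:=\sigma\p_3$. All of them are tangent to $[0,T]\times\Gamma$.
\item $\hat A^1=\p_2\eta\times\p_3\eta$, $\hat A^2=\p_3\eta\times\p_1\eta$ and $n:=\hat A^3=\p_1\eta\times\p_2\eta$ are the rows of $JA$. Thus $\p_l\hat A^l=0$, and $Jw=(\hat A^l\cdot w)\,\p_l\eta$ for every vector $w$.
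\item $\PP$ is a polynomial with nonnegative coefficients that may change from line to line. Its coefficients, and the constants in $\lesssim$, depend only on $m,c_0,A_0,\rho_1,\rho_2$.
\end{itemize}

\section{Strategy of the proof}\label{strategy}

Set $a:=-\nabla_AQ$ and $\mu:=JR'(q)/R(q)$. By \eqref{eos}, the functions $\rho_0,J,\mu$ lie between two positive constants. The momentum equation and the time derivatives of $Jb=\BB\eta$ and $JR(q)=\rho_0$ read
\begin{equation}\label{evol}
\rho_0\p_tv-\BB b=Ja,\qquad J\p_tb-\mu b\,\p_tq=\BB v,\qquad \mu\,\p_tq=-\p_tJ .
\end{equation}
Only the tangential fields $\p_t$ and $\BB$ occur here. The geometry is confined to the relations that define $a$ and $J$,
\begin{equation}\label{geom}
\p_lQ+a\cdot\p_l\eta=0,\qquad J=\det(\p_1\eta,\p_2\eta,\p_3\eta)=n\cdot\p_3\eta .
\end{equation}
Two of these four scalar identities contain $\p_3$, never more than once in a term.

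Let $D$ be a derivative of weight $m$. We apply $D$ to \eqref{evol} and test with $(\VV,Db,\QQ)$, where $\VV$ and $\QQ$ may differ from $Dv$ and $DQ$ by \emph{any} multiple of $D\eta$ and \emph{any} term of lower weight. The magnetic terms cancel for every such choice, and what remains is
\begin{equation}\label{S}
S:=\io\big(J\,\VV\cdot Da-\QQ\,D\p_tJ\big).
\end{equation}
There are two cases.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $D$ contains an unweighted $\p_3$, then \eqref{geom} allows the choice $\QQ=0$, $n\cdot\VV=0$. The integral $S$ is then bounded as it stands, and no boundary term arises.
\item Otherwise, Leibniz' rule in \eqref{geom} shows which choice makes the integrand a divergence, up to bounded terms. The sign condition turns the resulting boundary term into an energy.
\end{itemize}
In \cite{LZ}, $D$ is commuted with $\nabla_A$. This requires expanding high derivatives of the inverse matrix $A$, treating normal, tangential, mixed and weighted derivatives separately, with subcases by the number of time derivatives, and finding cancellations among boundary integrals of normal derivatives. None of these steps occurs below.

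Several ideas are borrowed. The correction by $D\eta$ is Alinhac's \cite{Alinhac}. From \cite{LZ} we take the further correction by terms of weight $m-1$, the use of the momentum equation to count $\nabla_AQ$ as a tangential derivative, and the treatment of $b_0^3\p_3$. For horizontal derivatives, our $\QQ$ in \eqref{good} is their modified good unknown for the pressure. Differentiating \eqref{geom} tangentially amounts to taking Lie derivatives of a one-form and of the volume form, in the spirit of Lindblad \cite{L1}. Testing with the total pressure is the symmetrization used in \cite{TW}. Reading the noncharacteristic components off the equations, and estimating the others without boundary conditions, is the classical method for fixed boundaries \cite{Chen,YM,Secchi}. The boundary energy goes back to \cite{CL}.

\section{Preliminary lemmas}\label{prelim}

\subsection{Calculus in anisotropic Sobolev spaces}

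The only nontrivial commutation relation among our derivatives is
\begin{equation}\label{comm}
\p_3Z_3=(Z_3+\sigma')\p_3 .
\end{equation}
It gives $\|\p_*^Kf\|_{r-\wt K,*}\lesssim\|f\|_{r,*}$. The next lemma is of a standard kind (cf.\ \cite{OSY,TW}).

\begin{lem}\label{calculus}
At each fixed time:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] $\sup_{y_3}\|f(\cdot,y_3)\|_{H^1(\T^2)}\lesssim\|f\|_{2,*}$ and $\|f\|_{L^\infty}\lesssim\|f\|_{3,*}$.
\item[(b)] $\|fg\|_{j,*}\lesssim\|f\|_{r,*}\|g\|_{s,*}$ if $0\leq j\leq\min\{r,s,r+s-3\}$.
\item[(c)] $\|[\p_*^I,f]g\|_{r-\wt I,*}\lesssim\|f\|_{r,*}\|g\|_{r-1,*}$ if $r\geq\max\{4,\wt I\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first bound follows from $\p_3\|f\|_{H^1(\T^2)}^2=2\int_{\T^2}(f-\p_1^2f-\p_2^2f)\,\p_3f$. For the second, apply the first to $f$ and $\p_Lf$, and use $H^2(\T^2)\subset L^\infty$.

(b) By Leibniz' rule it is enough to take $j=0$ and $(r,s)=(0,3)$ or $(1,2)$. The first case follows from (a). In the second, $H^1(\T^2)\subset L^4$ and (a) give
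\[
\|fg\|_0\leq\|f\|_{L^2_{y_3}L^4(\T^2)}\|g\|_{L^\infty_{y_3}L^4(\T^2)}\lesssim\|f\|_{1,*}\|g\|_{2,*}.
\]

(c) Apply (b) to each term $\p_*^Kf\,\p_*^{I-K}g$, $K\neq0$, with the indices $r-\wt K$ and $r-1-\wt I+\wt K$.
\end{proof}

\subsection{Regularity of the coefficients}

Fix $m\geq6$ and a solution, and define
\[
\NN(t):=\sup_{[0,t]}\|(\eta,v,b,q)\|_{m,*}^2,\qquad
\MM(t):=\NN(t)+\sup_{[0,t]}\sum_{\wt I=m,\ i_3=0}|n\cdot\p_*^I\eta|_0^2 .
\]
We write $f\in X^r$ as shorthand for the estimate $\|f(t)\|_{r,*}\leq\PP(\NN(t))$, and call $r$ the \emph{index}. A derivative lowers the index by its weight. By Lemma \ref{calculus}, $X^r$ is an algebra of bounded functions when $r\geq3$, and
\begin{equation}\label{rule}
X^r\cdot X^s\subset X^0\qquad\text{if }r,s\geq0\text{ and }r+s\geq3 .
\end{equation}
The time-independent functions $b_0,q_0$ lie in $X^m$. In the chain rule for a derivative of weight at most $m$, all factors but one have weight at most $m/2\leq m-3$, and so are bounded. Hence \eqref{eos} gives
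\begin{equation}\label{list}
\rho_0,\,J,\,J^{-1},\,\mu,\,Q\in X^m,\qquad n,\,\p_tn\in X^{m-1},\qquad \p_l\eta,\,\p_lv,\,\hat A^l,\,\p_t\hat A^l\in X^{m-2}\subset X^4 .
\end{equation}

\begin{lem}\label{B}
We have $|\BB f|\leq\PP(\NN)(|\p_1f|+|\p_2f|+|Z_3f|)$ pointwise. If $f\in X^m$ and $\wt I\leq m$, then $[\p_*^I,\BB]f\in X^0$ and $\BB f\in X^{m-1}$. In particular $a\in X^{m-1}$.
\end{lem}

\begin{proof}
Let $c$ be $b_0^3$ or $Zb_0^3$. It vanishes on $\Gamma$ and lies in $X^5$, so $|c|\leq\sigma\|\p_3c\|_{L^\infty}$ and
\begin{equation}\label{hardy}
|c\,\p_3f|\leq\PP(\NN)|Z_3f| .
\end{equation}
This proves the first claim. Lemma \ref{calculus}(c) handles $[\p_*^I,b_0^L]\p_Lf$. By Leibniz' rule and \eqref{comm}, $[\p_*^I,b_0^3\p_3]f$ is a combination, with coefficients polynomial in $y_3$, of terms
\[
c\,\p_3\p_*^Kf\quad(\wt K\leq m-1)\qquad\text{and}\qquad\p_*^Kb_0^3\;\p_*^{I-K}\p_3f\quad(\wt K\geq2).
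\]
The former lie in $X^0$ by \eqref{hardy}. The latter lie in $X^{m-\wt K}\cdot X^{\wt K-2}\subset X^0$. For $\wt I\leq m-1$ we now get $\p_*^I\BB f=\BB\p_*^If+[\p_*^I,\BB]f\in X^0$. Finally, $a=J^{-1}(\rho_0\p_tv-\BB b)$.
\end{proof}

\subsection{The energy identity}

Fix $D=\p_*^I$ with $\wt I=m$, and put $\xi:=D\eta$. We write
\[
f\sim g\qquad\text{if}\qquad f-g=c\,\xi+h\quad\text{with }c\in X^4,\ h\in X^1,
\]
where $c$ is a matrix of the appropriate size. Multiplication by an element of $X^4$ preserves this relation. Both $\p_t\xi=Dv$ and $\BB\xi=D(Jb)-[D,\BB]\eta$ lie in $X^0$, and $c,\p_tc,\BB c$ are bounded. Therefore
\begin{equation}\label{negligible}
f\sim g\quad\Longrightarrow\quad f-g,\ \ \p_t(f-g),\ \ \BB(f-g)\in X^0 .
\end{equation}

\begin{lem}\label{identity}
Let $\VV\sim Dv$ and $\QQ\sim DQ$ be arbitrary. Define $S$ by \eqref{S}, and
\[
\qq:=\QQ-b\cdot Db,\qquad e:=\rho_0|\VV|^2+J|Db|^2+\mu\,\qq^2 .
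\]
Then
\begin{gather}
\frac12\ddt\io e\leq S+\PP(\NN),\label{de}\\
\|(Dv,Db,Dq)(t)\|_0^2\lesssim\io e(t)+\PP(\NN(0))+t\,\PP(\NN(t)).\label{coercive}
\end{gather}
\end{lem}

\begin{proof}
The difference $DQ-Dq-b\cdot Db$ is a sum of products in $X^r\cdot X^{m-r}\subset X^1$, $0<r<m$. So $\qq\sim Dq$. Integrating $\p_t(\VV-Dv)$ and $\p_t(\qq-Dq)$ in time and using \eqref{negligible}, we obtain \eqref{coercive}.

Applying $D$ to \eqref{evol} gives
\[
\rho_0\p_t\VV-\BB Db=JDa+F_1,\qquad J\p_tDb-\mu b\,\p_t\qq-\BB\VV=F_2,\qquad \mu\,\p_t\qq=-D\p_tJ+F_3,
\]
where
\begin{equation}\label{F}
\begin{aligned}
F_1&=\rho_0\p_t(\VV-Dv)-[D,\rho_0]\p_tv+[D,\BB]b+[D,J]a,\\
F_2&=\mu b\,\p_t(Dq-\qq)+\BB(Dv-\VV)-[D,J]\p_tb+[D,\mu b]\p_tq+[D,\BB]v,\\
F_3&=\mu\,\p_t(\qq-Dq)-[D,\mu]\p_tq .
\end{aligned}
\end{equation}
Each term of \eqref{F} lies in $X^0$, by \eqref{negligible}, Lemma \ref{calculus}(c) with $r=m$, or Lemma \ref{B}. Multiply the three equations by $\VV$, $Db$, $\QQ$ and add:
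\begin{equation}\label{pointwise}
\begin{aligned}
\tfrac12\p_te-\BB(\VV\cdot Db)={}&J\,\VV\cdot Da-\QQ\,D\p_tJ\\
&+\VV\cdot F_1+Db\cdot F_2+\QQ F_3+\tfrac12(\p_tJ)|Db|^2+\tfrac12(\p_t\mu)\qq^2 .
\end{aligned}
\end{equation}
Since $\io\BB f=0$ by \eqref{constraints}, integration over $\Omega$ gives \eqref{de}.
\end{proof}

\section{Control of normal derivatives}\label{normal}

\begin{prop}\label{propn}
Suppose $i_3\geq1$. The multipliers
\begin{equation}\label{multn}
\QQ:=0,\qquad \VV:=Dv-J^{-1}(n\cdot Dv)\,\p_3\eta=J^{-1}(\hat A^L\cdot Dv)\,\p_L\eta
\end{equation}
satisfy $\QQ\sim DQ$ and $\VV\sim Dv$, and $\ddt\io e\leq\PP(\NN)$.
\end{prop}

\begin{proof}
Write $D=D'\p_3$, where $D'$ has weight $m-2$. Apply $D'$ to $\p_3Q+a\cdot\p_3\eta=0$, and $D'\p_t$ to $J=n\cdot\p_3\eta$:
\begin{equation}\label{noncharacteristic}
\begin{aligned}
DQ+a\cdot\xi&=-[D',a]\cdot\p_3\eta,\\
n\cdot Dv+\p_tn\cdot\xi&=D'\p_tJ-[D',n]\cdot\p_3v-[D',\p_tn]\cdot\p_3\eta .
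\end{aligned}
\end{equation}
The right sides lie in $X^1$, by Lemma \ref{calculus}(c) with $r=m-1$. Thus $DQ\sim0$ and $n\cdot Dv\sim0$, which proves the first two claims.

With this choice, $S=\io(\hat A^L\cdot Dv)(\p_L\eta\cdot Da)$. Cross-differentiating the first identity in \eqref{geom} gives $\p_L\eta\cdot\p_3a=\p_La\cdot\p_3\eta\in X^{m-2}$. Hence
\begin{equation}\label{curl}
\p_L\eta\cdot Da=D'(\p_La\cdot\p_3\eta)-[D',\p_L\eta]\cdot\p_3a ,
\end{equation}
and this lies in $X^0$ by Lemma \ref{calculus}(c) with $r=m-2$. So $|S|\leq\PP(\NN)$, and \eqref{de} finishes the proof.
\end{proof}

\section{Control of tangential derivatives}\label{tangential}

Now let $i_3=0$, so that $D$ is a product of $m$ fields $Z$. For each factor $Z$, let $\xi_Z$ be the result of applying the other $m-1$ factors to $\eta$. Then $\xi_Z,\p_t\xi_Z\in X^1$. With $\sum_Z$ running over the $m$ factors, counted with multiplicity, we set
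\begin{equation}\label{good}
\QQ:=DQ+a\cdot\xi+\sum_ZZa\cdot\xi_Z,\qquad
\Psi^l:=\hat A^l\cdot\xi+\delta^l_3\sum_ZZn\cdot\xi_Z,\qquad
\VV:=J^{-1}(\p_t\Psi^l)\,\p_l\eta .
\end{equation}
Since $a,n,\p_tn\in X^5$ and $\p_t\hat A^l\in X^4$, we have $\QQ\sim DQ$ and $\p_t\Psi^l\sim\hat A^l\cdot Dv$. Hence $\VV\sim Dv$.

\begin{prop}\label{propt}
As long as $-\p_NQ\geq\frac34c_0$ on $\Gamma$, the functions $\gamma:=-J^{-1}\p_NQ$ and $\theta:=N_3\QQ/\gamma$ on $\Gamma$ satisfy
\[
1\lesssim\gamma\leq\PP(\NN),\qquad |\theta-n\cdot\xi|_0\leq\PP(\NN),\qquad \ddt\left(\io e+\ig\gamma\theta^2\right)\leq\PP(\MM).
\]
\end{prop}

\subsection{Interior estimates}

\begin{lem}\label{divergence}
Both $\p_l\eta\cdot Da+\p_l\QQ$ and $D\p_tJ-\p_l\p_t\Psi^l$ lie in $X^0$.
\end{lem}

\begin{proof}
Let $\tilde D$ be $D$ with each $Z_3$ replaced by $Z_3+\sigma'$. By \eqref{comm}, $(Z_3+\sigma')(f\,\p_3g)=Z_3f\,\p_3g+f\,\p_3Z_3g$. So on a product containing one $\p_3$, the operator $\tilde D$ obeys Leibniz' rule as though $\p_3$ commuted with every $Z$.

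Apply $D$ (for $l=1,2$) or $\tilde D$ (for $l=3$) to the first identity in \eqref{geom}:
\[
\p_lDQ+\sum_{K\leq I}\binom IK\p_*^Ka\cdot\p_l\p_*^{I-K}\eta=0 .
\]
By the definition of $\QQ$, this says
\[
\p_l\eta\cdot Da+\p_l\QQ=\p_la\cdot\xi+\sum_Z\p_lZa\cdot\xi_Z-\sum_{2\leq\wt K\leq m-1}\binom IK\p_*^Ka\cdot\p_l\p_*^{I-K}\eta .
\]
The factors on the right have indices $(m-3,0)$, $(m-4,1)$ and $(m-1-\wt K,\wt K-2)$. Each pair adds up to $m-3\geq3$, so \eqref{rule} gives the first claim.

Next, apply $\tilde D$ to the determinant in \eqref{geom}:
\[
\tilde DJ=\sum_{K_1+K_2+K_3=I}\frac{I!}{K_1!K_2!K_3!}\det\big(\p_1\p_*^{K_1}\eta,\ \p_2\p_*^{K_2}\eta,\ \p_3\p_*^{K_3}\eta\big).
\]
The terms with some $K_l=I$ add up to $\hat A^l\cdot\p_l\xi=\p_l(\hat A^l\cdot\xi)$. Those with $\wt{K_3}=m-1$ add up to $\sum_ZZn\cdot\p_3\xi_Z$. If $G$ is the sum of the other terms, then
\[
\tilde DJ-\p_l\Psi^l=G-\sum_Z\p_3Zn\cdot\xi_Z .
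\]
The last sum lies in $X^{m-4}\cdot X^1\subset X^0$. In a term of $G$, the columns have the nonnegative indices $m-1-\wt{K_1}$, $m-1-\wt{K_2}$ and $m-2-\wt{K_3}$. These add up to $2m-4\geq8$, so one column lies in $X^3$ and is bounded. Any two add up to at least $m-3$, so \eqref{rule} applies to the other two columns. Thus the right side lies in $X^0$. So does its time derivative, because $\p_t$ merely replaces one $\eta$ by $v\in X^m$. Finally, $(\tilde D-D)\p_tJ\in X^0$, since $\tilde D-D$ has weight at most $m-1$.
\end{proof}

As $J\,\VV\cdot Da=(\p_t\Psi^l)\,\p_l\eta\cdot Da$ and $\QQ,\p_t\Psi^l\in X^0$, the lemma yields
\begin{equation}\label{Sbdry}
S\leq-\io\p_l\big(\QQ\,\p_t\Psi^l\big)+\PP(\NN)=-\ig N_3\QQ\,\p_t\Psi^3+\PP(\NN).
\end{equation}

\subsection{Boundary estimates}

We first note that
\begin{equation}\label{trace}
|\p_*^K\eta|_0\leq\PP(\NN)\quad\text{for }1\leq\wt K\leq m-1,\qquad\text{unless }m=2k+1\text{ and }\p_*^K=\p_3^k .
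\end{equation}
Indeed, if $\wt K\leq m-2$ or $\p_*^K$ contains $\p_t$, then $\p_*^K\eta\in X^2$. If it contains $\p_L$, then $\p_*^K\eta=\p_Lh$ with $h\in X^2$. Lemma \ref{calculus}(a) covers these cases. If it contains $Z_3$, the trace is zero.

\begin{proof}[Proof of Proposition \ref{propt}]
Since $Q$ vanishes on $\Gamma$, we have there $DQ=0$ and $a=-J^{-1}(\p_3Q)\,n=N_3\gamma\,n$. The sign condition gives $\gamma\gtrsim1$. Moreover $\gamma=N_3\,a\cdot n/|n|^2$, where $a,n\in X^5$ and $|n|^{-1}\leq J^{-1}|\p_3\eta|$. So $\gamma$, $Z\gamma$ and $\p_tZ\gamma$ are bounded by $\PP(\NN)$.

Inserting $a=N_3\gamma\,n$ into \eqref{good} gives
\[
\theta=\Psi^3+\zeta,\qquad \zeta:=\sum_Z\frac{Z\gamma}{\gamma}\;n\cdot\xi_Z .
\]
By \eqref{trace}, $|\xi_Z|_0\leq\PP(\NN)$. Hence $|\theta-n\cdot\xi|_0\leq\PP(\NN)$ and $|\theta|_0\leq\PP(\MM)$. Also $|\p_t\zeta|_0\leq\PP(\MM)$, because $|n\cdot\p_t\xi_Z|_0^2$ is one of the boundary terms in $\MM$. Therefore
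\[
\ig N_3\QQ\,\p_t\Psi^3=\ig\gamma\theta\,(\p_t\theta-\p_t\zeta)\geq\frac12\ddt\ig\gamma\theta^2-\PP(\MM).
\]
Combine this with \eqref{de} and \eqref{Sbdry}.
\end{proof}

\section{The a priori estimates}\label{apriori}

\subsection{Closing the estimates and propagating the sign condition}

Suppose that $t\leq1$ and that $-\p_NQ\geq\frac34c_0$ on $[0,t]\times\Gamma$. Integrate Propositions \ref{propn} and \ref{propt} in time and use \eqref{coercive}. This bounds $\|(Dv,Db,Dq)\|_0^2$ for every $D$ of weight $m$, and every $|\theta|_0^2$, by
\[
\PP(\MM(0))+t\,\PP(\MM(t)).
\]
The rest of $\NN$, namely $\|\eta\|_{m,*}^2+\|(v,b,q)\|_{m-1,*}^2$, obeys the same bound, since its time derivative is $\lesssim\NN$. For $t\leq1$, a polynomial in a quantity with such a bound again has such a bound. Since $|n\cdot\xi|_0\leq|\theta|_0+\PP(\NN)$ and $\MM(0)\leq\EE_m(0)$, we obtain the first of the inequalities
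\[
\MM(t)\leq\PP_1(\EE_m(0))+t\,\PP_2(\MM(t)),\qquad -\p_NQ(t)|_\Gamma\geq c_0-t\,\PP_2(\MM(t)),
\]
with fixed polynomials $\PP_1$ and $\PP_2\geq1$. The second holds because $\p_t\p_3Q\in X^3$ is bounded.

Put $M:=\PP_1(\EE_m(0))+2$ and $T_0:=\min\{1,c_0/8\}/\PP_2(M)$. On a subinterval $[0,t]$ of $[0,T_0]$, the bounds $\MM\leq M$ and $-\p_NQ\geq\frac34c_0$ improve to $\MM\leq M-1$ and $-\p_NQ\geq\frac78c_0$. By continuity,
\begin{equation}\label{closed}
\MM(t)\leq\PP(\EE_m(0))\quad\text{and}\quad-\p_NQ(t)|_\Gamma\geq\tfrac34c_0\qquad\text{for }t\leq\min\{T,T_0\}.
\end{equation}

\subsection{The initial energy}

To express $T_0$ through the data, we check that
\begin{equation}\label{initial}
\EE_m(0)\leq\PP(\|(v_0,b_0,Q_0)\|_m).
\end{equation}
Solving the equations for the time derivatives shows that $W:=(\p\eta,v,b,q)$ satisfies a system $\p_tW=H^l(W)\p_lW$. The entries of $H^l$ are polynomials in $\p\eta$, $b$, $1/\det[\p\eta]$, $1/R(q)$ and $R(q)/R'(q)$. So for $j+|\alpha|\leq m$, each term of $\p_t^j\p^\alpha W$ is a function of $W$ times spatial derivatives of $W$ of total order $j+|\alpha|$. All of these factors but one have order at most $m/2\leq m-2$, and $H^2(\Omega)\subset L^\infty$. Hence $\|\p_t^jW(0)\|_{m-j}\leq\PP(\|W(0)\|_m)$, which bounds $\NN(0)$. At $t=0$, each $\p_*^I\eta$ in the boundary part of \eqref{energy} is a derivative of the identity map, or a derivative of $v$ of order at most $m-1$. The usual trace theorem gives \eqref{initial}.

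\subsection{The remaining boundary terms}

The only terms of $\EE_m$ not yet controlled are $|n\cdot D\eta|_0^2$ with $D=D'\p_3$ of weight $m$. They vanish if $D$ contains $Z_3$. Otherwise, Leibniz' rule in \eqref{geom} writes $D'J-n\cdot D\eta$ as a sum of determinants whose columns are derivatives of $\eta$ of weight at most $m-1$. Any two columns have total weight at most $m+1<2(m-2)$. So two of the three columns lie in $X^3$ and are bounded. We use \eqref{trace} for the third column and Lemma \ref{calculus}(a) for $D'J\in X^2$, and get
\begin{equation}\label{full}
\EE_m\leq\PP(\MM)\quad\text{if $m$ is even},\qquad\quad
\EE_m\leq\PP(\MM)\big(1+|\p_3^k\eta|_0^2\big)\quad\text{if }m=2k+1 .
\end{equation}
Together with \eqref{closed} and \eqref{initial}, this proves Theorem \ref{main} for even $m$, with $T_1=T_0$.

\subsection{Odd orders}

For $m=2k+1$, the norm $\|\eta\|_{m,*}$ does not control the trace of $\p_3^k\eta$. But Section \ref{normal} involved no integration by parts in the pressure terms, so the same computation can be carried out on $\Gamma$. Below, $C$ may also depend on $\|(v_0,b_0,Q_0)\|_m$. By \eqref{closed} and \eqref{initial}, $\NN\leq C$.

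\begin{lem}\label{odd}
If $m=2k+1$, then $|\p_3^k\eta(t)|_0\leq Ct$ for $t\leq\min\{T,T_0\}$.
\end{lem}

\begin{proof}
Take $D=\p_3^k$, $D'=\p_3^{k-1}$, $\xi=D\eta$ and the multipliers \eqref{multn}. The algebraic identities \eqref{F}, \eqref{pointwise}, \eqref{noncharacteristic} and \eqref{curl} remain valid. For $0<i<k$,
\begin{equation}\label{low}
\p_3^i\ \text{ maps $X^m$ into $X^3$ and $X^{m-1}$ into $X^2$.}
\end{equation}
In particular $DQ-Dq-b\cdot Db\in X^3$. As $D'$ now has weight $m-3$, the right sides of \eqref{noncharacteristic} lie in $X^2$. Hence
\begin{equation}\label{better}
Dv-\VV\ \text{ and }\ Dq-\qq\ \text{ have the form }c\,\xi+h\ \text{ with }c\in X^4,\ h\in X^2 .
\end{equation}

Let $Y:=|(\xi,Dv,Db)|_0^2$, and call $f$ \emph{controlled} if $\int_0^t|f|_0^2\leq C+C\int_0^tY$ for all $t\leq\min\{T,T_0\}$. We check that $F_1$, $F_2$ and $\p_L\eta\cdot Da$ are controlled.
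\begin{enumerate}\setlength{\itemsep}{2pt}
\item If $h,h'\in X^2$, then $h$, $\p_Lh$ and $hh'$ are controlled, by Lemma \ref{calculus}(a) and $H^1(\T^2)\subset L^4$. So is $\BB h$, which equals $b_0^L\p_Lh$ on $\Gamma$. So is $\p_th$, because
\[
|\p_th|_0^2=\io\p_3\big(y_3(\p_th)^2\big)=\io\big((\p_th)^2-2y_3\,\p_t^2h\,\p_3h\big)+2\ddt\io y_3\,\p_th\,\p_3h .
\]
\item $Dq$ is controlled by \eqref{better}, since $\qq=-b\cdot Db$. Also $Db_0$ and $Dq_0$ are controlled, since the data lie in $H^m$. By the chain rule and \eqref{low}, $Df$ is controlled for $f\in\{b_0,\rho_0,J,Jb,\mu b\}$.
\item For these $f$, and for $g\in X^{m-1}$ or $g\in\{\p_3\eta,\p_3v,\p_3b\}$, the commutator $[D,f]g$ is controlled. Indeed, $g$ is bounded in the term $(Df)g$. In a term $\p_3^if\,\p_3^{k-i}g$ with $0<i<k$, the first factor is bounded, and the second lies in $X^2$ or is one of $\xi,Dv,Db$.
\item It follows that $\BB\xi=D(Jb)-[D,b_0^l]\p_l\eta$ is controlled. By \eqref{F} and \eqref{better}, so are $F_1$ and $F_2$.
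\item By \eqref{curl}, $\p_L\eta\cdot Da$ is a combination of $\p_La\cdot\xi$, $\p_L\p_3^ia\cdot\p_3^{k-i}\eta$ and $\p_3^ia\cdot\p_3^{k-i}\p_L\eta$, with $0<i<k$. These are controlled by \eqref{low} and step 1.
\end{enumerate}
Now integrate \eqref{pointwise} over $[0,t]\times\Gamma$. Here $\QQ=0$, $\ig e(0)\leq C$, and
\[
J\,\VV\cdot Da=(\hat A^L\cdot Dv)(\p_L\eta\cdot Da),\qquad \ig\BB f=-\ig(\p_Lb_0^L)f .
\]
Together with $\p_t\xi=Dv$ and $\xi(0)=0$, this gives $\ig e(t)+|\xi(t)|_0^2\leq C+C\int_0^tY$. By \eqref{better}, $Y(t)\leq C+C\int_0^tY$. Gr\"onwall's inequality gives $Y\leq C$, and so $|\xi(t)|_0\leq\int_0^t|Dv|_0\leq Ct$.
\end{proof}

Take $T_1:=\min\{T_0,1/C\}$, with $C$ from Lemma \ref{odd}. Then $|\p_3^k\eta|_0\leq1$ up to time $\min\{T,T_1\}$, and \eqref{closed} and \eqref{full} give $\EE_m(t)\leq\PP(\EE_m(0))$. This completes the proof of Theorem \ref{main}. \qed

{\small
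\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\setlength{\itemsep}{0.3ex}

\bibitem{Alinhac} Alinhac, S.
\newblock {\em Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels.}
\newblock Commun. Partial Differ. Equ., 14(2), 173--230, 1989.

\bibitem{Chen} Chen, S.-X.
\newblock {\em Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary.}
\newblock Front. Math. China, 2(1), 87--102, 2007. Chinese original: Chin. Ann. Math., 3(2), 1982.

\bibitem{CL} Christodoulou, D., Lindblad, H.
\newblock {\em On the motion of the free surface of a liquid.}
\newblock Commun. Pure Appl. Math., 53(12), 1536--1602, 2000.

\bibitem{GW} Gu, X., Wang, Y.
\newblock {\em On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations.}
\newblock J. Math. Pures Appl., 128, 1--41, 2019.

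\bibitem{Hao} Hao, C.
\newblock {\em Local well-posedness for three-dimensional physical-vacuum compressible ideal MHD under a sub-acoustic magnetic decay condition.}
\newblock arXiv:2612.30144, 2026.

\bibitem{HL} Hao, C., Luo, T.
\newblock {\em A priori estimates for free boundary problem of incompressible inviscid magnetohydrodynamic flows.}
\newblock Arch. Ration. Mech. Anal., 212(3), 805--847, 2014.

\bibitem{IPTT} Ifrim, M., Pineau, B., Tataru, D., Taylor, M. A.
\newblock {\em Sharp well-posedness for the free boundary MHD equations.}
\newblock arXiv:2412.15625, 2024.

\bibitem{L1} Lindblad, H.
\newblock {\em Well-posedness for the linearized motion of an incompressible liquid with free surface boundary.}
\newblock Commun. Pure Appl. Math., 56(2), 153--197, 2003.

\bibitem{L2} Lindblad, H.
\newblock {\em Well-posedness for the motion of a compressible liquid with free surface boundary.}
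\newblock Commun. Math. Phys., 260(2), 319--392, 2005.

\bibitem{LZ} Lindblad, H., Zhang, J.
\newblock {\em Anisotropic regularity of the free-boundary problem in compressible ideal magnetohydrodynamics.}
\newblock Arch. Ration. Mech. Anal., 247, 2023. arXiv:2106.12173. Theorem numbers refer to the arXiv version.

\bibitem{LuoZhang} Luo, T., Zhang, R.
\newblock {\em Low regularity well-posedness of a free boundary problem for compressible liquids.}
\newblock arXiv:2609.40163, 2026.

\bibitem{OS} Ohno, M., Shirota, T.
\newblock {\em On the initial-boundary-value problem for the linearized equations of magnetohydrodynamics.}
\newblock Arch. Ration. Mech. Anal., 144(3), 259--299, 1998.

\bibitem{OSY} Ohno, M., Shizuta, Y., Yanagisawa, T.
\newblock {\em The trace theorem on anisotropic Sobolev spaces.}
\newblock Tohoku Math. J., 46(3), 393--401, 1994.

\bibitem{Secchi} Secchi, P.
\newblock {\em Well-posedness of characteristic symmetric hyperbolic systems.}
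\newblock Arch. Ration. Mech. Anal., 134(2), 155--197, 1996.

\bibitem{TW} Trakhinin, Y., Wang, T.
\newblock {\em Well-posedness of free boundary problem in non-relativistic and relativistic ideal compressible magnetohydrodynamics.}
\newblock Arch. Ration. Mech. Anal., 239(2), 1131--1176, 2021.

\bibitem{YM} Yanagisawa, T., Matsumura, A.
\newblock {\em The fixed boundary value problems for the equations of ideal magneto-hydrodynamics with a perfectly conducting wall condition.}
\newblock Commun. Math. Phys., 136(1), 119--140, 1991.

\bibitem{Zhang} Zhang, J.
\newblock {\em Well-posedness and incompressible limit of current-vortex sheets with surface tension in compressible ideal MHD.}
\newblock arXiv:2312.11254, 2023.

\end{thebibliography}
}
\end{document}
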